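# Fixed point portraits without Thurston's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Poirier's theorem that every formal fixed point portrait belongs to a postcritically finite polynomial. The proof uses neither Hubbard trees nor Thurston's theorem.

## 1. Preliminaries.

**1.1.** Let $P$ be a monic polynomial of degree $d\ge2$ with connected Julia set. For a fixed point $z$, let $T(z)\subset\mathbf R/\mathbf Z$ be the set of rational angles whose external rays land at $z$. The non-empty sets $T(z)$ make up the *fixed point portrait* $\mathcal T(P)$.

Goldberg and Milnor [GM] found four conditions that every portrait satisfies, and Poirier [P1] proved them sufficient. We prove sufficiency again, from textbook facts. The proof rests on one observation: a polynomial at least squares small distances to a critical point, so periodic critical points cannot collide when they are pulled back.

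**1.2 Rotation sets.** Write $e(\theta)=e^{2\pi i\theta}$ and $f(\theta)=d\theta \pmod 1$. There are $d-1$ angles fixed by $f$, and $m(X)$ denotes the number of them in a set $X$. The *gaps* of a finite non-empty set of angles are the half-open arcs $[\theta,\theta')$ between consecutive points. A single point has one gap, the whole circle.

**Definition.** A set $T=\{\theta_0,\dots,\theta_{n-1}\}$, listed in cyclic order, is a *rotation set* if for some $0\le p<n$ we have $f(\theta_i)=\theta_{i+p}$ for all $i$, with indices modulo $n$. It is *rotating* if $p\neq0$. We denote by $\sigma$ the permutation $[\theta_i,\theta_{i+1})\mapsto[\theta_{i+p},\theta_{i+p+1})$ of its gaps.

A rotating set contains no fixed angle and has no gap fixed by $\sigma$. Any other rotation set consists of fixed angles.

**Lemma 1.** (Compare [G], [GM].) *Let $G$ be a gap of a rotation set. Then $d|G|=m(G)+|\sigma G|$. An angle has $m(G)+1$ preimages in $G$ if it lies in $\sigma G$, and $m(G)$ otherwise.*

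**Proof.** List the lift of the set to $\mathbf R$ in increasing order as $(t_i)$, and write $dt_i=t_{i+p}+\nu_i$ with $\nu_i\in\mathbf Z$. Then $(d-1)t_i-\nu_i=t_{i+p}-t_i$ is either $0$ for all $i$, or in $(0,1)$ for all $i$. In both cases $G=[t_i,t_{i+1})$ contains exactly $\nu_{i+1}-\nu_i$ fixed angles. So $[dt_i,dt_{i+1})$ has length $|\sigma G|+m(G)$, and it begins at a lift of the left end of $\sigma G$. ∎

**1.3 Unlinked sets and cells.** Two sets of angles are *unlinked* if they lie in disjoint arcs. Let $X_1,\dots,X_r$ be finite, non-empty and pairwise unlinked. A *cell* of this family is a non-empty intersection $G_1\cap\dots\cap G_r$, where $G_i$ is a gap of $X_i$. The cells partition the circle, and distinct cells are unlinked. We use two further properties.

- There are $1+\sum(\#X_i-1)$ cells. Indeed, adding $X_r$ to the family cuts one cell into $\#X_r$ pieces and leaves the others alone.
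- The complement of a cell is a disjoint union of arcs $[\theta,\theta')$, each with both ends in one $X_i$. These are the maximal arcs among the complements of the $G_i$.

**1.4.** A *formal fixed point portrait* of degree $d$ is a family $\mathcal T=\{T_1,\dots,T_k\}$ with the four properties of [GM].

*P1. Every $T_j$ is a rotation set.*

*P2. The $T_j$ are pairwise unlinked, and in particular disjoint.*

*P3. The non-rotating $T_j$ partition the set of fixed angles.*

*P4. Any two rotating members lie in different gaps of some non-rotating member.*

**Theorem A.** (Poirier.) *Every formal fixed point portrait of degree $d\ge 2$ equals $\mathcal T(P)$ for some postcritically finite polynomial $P$ of degree $d$.*

Special cases are proved in [GM]. The note [P1] builds an abstract Hubbard tree and quotes the realization theorem for such trees [P3]. That theorem comes from the theory of critical portraits [BFH], [P2], which rests on Thurston's theorem [DH] and an analysis of its obstructions. The note also quotes a description of the rays landing on a Hubbard tree, and Goldberg's uniqueness theorem for rotation sets [G].

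Thurston's theorem has a newer proof through Teichmüller's theorem [BMW]. Kiwi [Ki] avoids it when all critical points are strictly preperiodic, but such polynomials have $d$ repelling fixed points and so realize only portraits with $k=d$.

We use none of these results. The present note is longer than [P1] because it contains the whole argument: §3 replaces the entire chain leading to the existence of the polynomial.

**1.5 Polynomials with periodic critical points.** Let $P$ be monic of degree $d$, with every critical point periodic. We quote three standard facts from [M, §§9, 14, 18, 19].

*F1. There is a conformal map $\Phi$ from $\{|w|>1\}$ onto the basin of infinity, with $\Phi(w)/w\to1$ at infinity and $P(\Phi(w))=\Phi(w^d)$. It extends continuously to $|w|=1$. Thus the ray $R_\theta=\{\Phi(se(\theta)):s>1\}$ lands at the point $\gamma(\theta)=\Phi(e(\theta))$ of the Julia set.*

*F2. Each fixed point is superattracting or repelling.*

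*F3. If $z$ is a repelling fixed point, then $T(z)$ is a non-empty rotation set.*

**Definition.** A *periodic critical portrait* consists of a finite set of angles $A$ with $f(A)=A$, together with pairwise unlinked sets $\Theta_a$ for $a\in A$, such that $a\in\Theta_a\subset f^{-1}(da)$. We require that the numbers $m_a=\#\Theta_a-1$ have sum $d-1$, and that every cycle in $A$ contain an angle $a$ with $m_a>0$. The cells of the family $(\Theta_a)$ are called *sheets*.

By 1.3 there are $d$ sheets. The complement of a sheet consists of disjoint arcs whose lengths are multiples of $1/d$. Hence all angles have the same positive number of preimages in a given sheet. It follows that *$f$ maps each sheet bijectively onto the circle.*

**Theorem B.** *Given a periodic critical portrait, there are a monic polynomial $P$ and distinct points $x_a$, $a\in A$, with*
$$P(x_a)=x_{da},\qquad P'(z)=d\prod_{a\in A}(z-x_a)^{m_a},$$
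*such that the following hold, where $F_a$ is the Fatou component containing $x_a$.*

*(i) $\gamma(\alpha)\in\partial F_a$ for every $\alpha\in\Theta_a$.*

*(ii) Let $T$ be finite with $f(T)=T$. If $T-\varepsilon$ lies in a single sheet for all small $\varepsilon>0$, then the rays with angles in $T$ land at a common point.*

This is a variant of the periodic case of [P2, Theorem I.3.9 and Proposition I.3.12]. Its existence part is a form of the Berstein–Levy theorem (see [BMW, Appendix B]). We prove it in full in §3.

Several ingredients are borrowed. The regions, their degrees and the count of fixed points in §2 follow [P1]. Spiders, and the plan of keeping their feet bounded and apart, come from Hubbard and Schleicher's work on quadratic polynomials [HS], which is the closest antecedent of §3. The map $\Psi$ of 3.2 and its covering property are due to Koch [Ko]; see also [BEKP, Proposition 3.2]. Lemma 3 uses the device of Earle and Hamilton [EH].

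## 2. Proof of Theorem A.

**2.1 Basic regions.** Suppose that $r$ of the $T_j$ are non-rotating, and call their cells *basic regions*. By P3 and 1.3 there are $d-r$ basic regions, and each contains a fixed angle.

Let $B$ be a basic region and $T\subset B$ any rotation set. For each gap $G$ of $T$ and each $\beta\in B$,
$$\#\{\alpha\in G\cap B: d\alpha=\beta\}=\begin{cases}m(G\cap B)+1&\text{if }\beta\in\sigma G,\\ m(G\cap B)&\text{otherwise.}\end{cases}\tag{1}$$
Indeed, $G\setminus B$ is a disjoint union of half-open arcs whose ends are fixed angles. Such an arc is a gap of the rotation set formed by its two ends, and it misses $\beta$. By Lemma 1 it contains as many preimages of $\beta$ as fixed angles. Subtracting these from the count for $G$ gives (1).

We also need the following fact:
$$\text{every cycle of gaps of }T\text{ contains a gap }G\text{ with }m(G\cap B)>0.\tag{2}$$
This is clear if $T$ is non-rotating, so let $T$ be rotating. Lengths cannot be multiplied by $d$ all the way around a cycle, so by Lemma 1 some gap $G$ of the cycle contains fixed angles. The last fixed angle in $G$ lies in the same basic region as the right end of $G$, namely $B$.

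**2.2 The critical portrait.** By P2 and P4, each rotating $T_j$ lies in a basic region, and no basic region contains two of them. If $B$ contains a rotating $T_j$, put $T^B=T_j$. Otherwise let $T^B$ consist of one fixed angle of $B$. Let $A$ be the union of all the $T^B$.

For $a\in T^B$, let $G_a$ be the gap of $T^B$ that begins at $a$, and put
$$U_a=G_a\cap B,\qquad \Theta_a=\{\alpha\in U_a: d\alpha=da\}.$$
Distinct basic regions are unlinked, so $B$ lies in a single gap of every rotating $T_j$ outside $B$. Hence the $U_a$ are exactly the cells of the whole family $\mathcal T$, and the $\Theta_a$ are pairwise unlinked.

Since $da\in B\cap\sigma G_a$, formula (1) gives $m_a=m(U_a)$. These numbers have sum $d-1$. By (2), they do not all vanish along any cycle. We have therefore defined a periodic critical portrait. Let $P$ be the polynomial given by Theorem B. It is postcritically finite.

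Each $\Theta_a$ lies in one gap $[\theta,\theta')$ of $T_j$. For small $\varepsilon>0$ it then lies in $[\theta,\theta'-\varepsilon)$, while $T_j-\varepsilon$ lies in the complementary arc. So $T_j-\varepsilon$ lies in a single sheet. By (ii), the rays with angles in $T_j$ land at one point $z_j$. This point is fixed because $f(T_j)=T_j$, and repelling by F2.

**2.3 No other rays.** We must show that the $z_j$ are distinct, and that no further rational ray lands at a fixed point.

**Lemma 2.** *If $z$ is a repelling fixed point and $T=T(z)$ is rotating, then $T$ is one of the $T_j$.*

**Proof.** Rays do not cross, so each $T_j$ is either contained in $T$ or unlinked with it. In particular $T$ lies in a basic region $B$.

The rays with angles in $T$, together with $z$, cut the plane into open sectors, one for each gap of $T$. The component $F_a$ lies in one sector. Call the corresponding gap $H(a)$. If $\alpha\in\Theta_a\setminus T$, then $R_\alpha$ lands inside a sector, at a point of $\partial F_a$ by (i). Hence
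$$\Theta_a\setminus T\subset H(a).\tag{3}$$

Suppose first that $T$ contains no $T_j$. Then $T$ lies in one cell $U_a=G_a\cap B$, and $T^B$ lies in one gap $H$ of $T$. The gap $H'=\sigma^{-1}H$ differs from $H$. It begins in $G_a$ and misses $T^B$, so $H'\subset G_a$. Since $da\in H=\sigma H'$, formula (1) gives an angle $\alpha\in H'\cap B$ with $d\alpha=da$. Thus $\Theta_a$ contains both $a\in H$ and $\alpha\in H'$. Neither belongs to $T$, because $da\notin T$. This contradicts (3).

So $T$ contains some $T_j$, necessarily $T_j=T^B$. For $a\in T_j$ we have $z\in\partial F_a$ by (i). Near $z$, the map $P$ is an orientation-preserving homeomorphism that carries the sector of each gap $H$ into the sector of $\sigma H$. It also carries $F_a$ into $F_{da}$. Therefore $H(da)=\sigma H(a)$, and the gaps $H(a)$ with $a\in T_j$ form a union of cycles.

We claim that every cycle of gaps of $T$ occurs in this union. By (2), the cycle contains a gap $H$ with $m(H\cap B)>0$. Choose $a\in T_j$ with $H\subset G_a$. By (1), $H$ contains at least one point of $\Theta_a$. If $a\in H$, then $da\in\sigma H$, and $H$ contains at least two. So $H$ contains some $\alpha\in\Theta_a$ other than $a$. Since $f$ is injective on $T$, we have $\alpha\notin T$, and (3) gives $H=H(a)$.

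Thus $T$ has at most $\#T_j$ gaps, and $T=T_j$. ∎

We finish by counting. By F2, the polynomial $P$ has $d$ distinct fixed points. The superattracting ones are the $x_a$ with $da=a$. There is one for each basic region without a rotating $T_j$, which makes $(d-r)-(k-r)=d-k$ in all. So exactly $k$ fixed points are repelling.

If $z$ is one of these, then $T(z)$ is non-empty by F3, and it is contained in $\bigcup T_j$ by Lemma 2 and P3. Hence $z$ is one of $z_1,\dots,z_k$. These $k$ points must therefore be distinct, and it follows that $T(z_j)=T_j$. No ray lands at a superattracting point, so $\mathcal T(P)=\mathcal T$. ∎

## 3. Proof of Theorem B.

**3.1 Contraction.** The following lemma will be used twice: to find the polynomial, and to make its rays land together.

**Lemma 3.** *Let $W$ be a bounded open set in a finite-dimensional normed complex vector space. Let $W'$ be an open set with compact closure in $W$, and let $g:W'\to W$ be an unbranched holomorphic covering. For each compact $K\subset W$ there are $C$ and $\lambda<1$ such that every lift under $g^n$ of a smooth path of length $\ell$ in $K$ has length at most $C\lambda^n\ell$.*

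**Proof.** Choose $\eta>0$ so that $y+\eta(y'-y'')\in W$ for all $y,y',y''\in W'$. Call a vector $v$ at a point $y$ *short* if some holomorphic map $\varphi$ from the unit disk to $W$ has $\varphi(0)=y$ and $\varphi'(0)=v$. By Cauchy's estimate, short vectors have norm at most some $C_0$. For some $\delta>0$, all vectors of norm at most $\delta$ at points of $K$ are short.

Suppose $Dg(y)v$ is short. The corresponding disk lifts to a disk $\psi$ in $W'$ with $\psi(0)=y$ and $\psi'(0)=v$. The enlarged disk $\psi+\eta(\psi-y)$ lies in $W$, so $(1+\eta)v$ is short. By induction, whenever $g^n(y)\in K$,
$$\|v\|\le (C_0/\delta)(1+\eta)^{-n}\,\|Dg^n(y)v\|.$$
Integrating along the path proves the lemma. ∎

**3.2 Configurations.** Fix $o\in A$, and fix $N\ge1$ such that $f^N$ is the identity on $A$. Let $E=\{x\in\mathbf C^A:x_o=0\}$, with the maximum norm. Let $\Omega\subset E$ be the set of points with distinct coordinates. For $x\in E$, define a monic polynomial $P_x$ and a point $\Psi(x)\in E$ by
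$$P_x'(z)=d\prod_{a}(z-x_a)^{m_a},\qquad \Psi(x)_{da}=P_x(x_a).$$
The constant term of $P_x$ is determined by the requirement $\Psi(x)_o=0$. The map $\Psi:E\to E$ is a homogeneous polynomial map of degree $d$. We are looking for a suitable fixed point of $\Psi$ in $\Omega$.

**Lemma 4.** *We have $\Psi^{-1}(\Omega)\subset\Omega$, and $\Psi:\Psi^{-1}(\Omega)\to\Omega$ is a finite unbranched covering. For each compact $K\subset\Omega$ there are $C$, $\lambda<1$ and a compact $K'\subset\Omega$ such that every lift under $\Psi^n$ of a smooth path of length $\ell$ in $K$ lies in $K'$ and has length at most $C\lambda^n\ell$.*

**Proof.** The inclusion holds because $x_a=x_b$ implies $\Psi(x)_{da}=\Psi(x)_{db}$.

If $\Psi(x)=0$, then $0$ is the only critical value of $P_x$. So $P_x$ has just $d-(d-1)=1$ distinct root. All the $x_a$ are roots, hence $x=0$. By homogeneity $\|\Psi(x)\|\ge c\|x\|^d$ for some $c>0$, so $\Psi$ is proper.

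Next let $x\in\Omega$ and $D\Psi(x)v=0$. Write $P=P_x$, and let $\dot P$ be the derivative of $P_x$ with respect to $x$ in the direction $v$. Then $\deg\dot P<d$, and
$$\dot P(x_a)+P'(x_a)v_a=0\quad(a\in A),\qquad \frac{\dot P'}{P'}=-\sum_a\frac{m_av_a}{z-x_a}.$$
So $\dot P$ vanishes to order at least $m_a$ at each $x_a$, which forces $\dot P=\kappa P'$ for a constant $\kappa$. We obtain $v_a=-\kappa$ from the second equation when $m_a>0$, and from the first when $m_a=0$. Since $v_o=0$, we have $v=0$. Thus $\Psi$ is locally biholomorphic on $\Omega$, and properness gives the covering property.

Now comes the main estimate. We have $\Psi^N(x)_a=Q_x(x_a)$, where $Q_x=P_{\Psi^{N-1}(x)}\circ\dots\circ P_x$. Since the cycle of $a$ contains an angle $b$ with $m_b>0$, the chain rule gives $Q_x'(x_a)=0$. Hence for each $M$ there is a constant $C_1$ with
$$\big|\Psi^N(x)_a-\Psi^N(x)_b\big|\le C_1|x_a-x_b|^2\qquad\text{for all }a,b\in A,\ \|x\|\le M.\tag{4}$$
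Put
$$W=\{x\in E:\ \|x\|<M,\ \ |x_a-x_b|>\varepsilon\text{ for all }a\ne b\}.$$
Take $M$ large and then $\varepsilon<1/(4C_1)$ small, so that $K\subset W$. If $\Psi^N(x)\in W$, then $\|x\|<M/2$ by the growth of $\Psi$, and $|x_a-x_b|>2\varepsilon$ for $a\neq b$ by (4). So Lemma 3 applies to $g=\Psi^N$ and $W'=\Psi^{-N}(W)$.

This proves the assertion when $N$ divides $n$. Fewer than $N$ further lifts, starting from the compact set $\overline W\subset\Omega$, stay in a compact subset of $\Omega$ and change lengths by a bounded factor. ∎

**3.3 Spiders.** A *spider* is a family $L=(L_a)_{a\in A}$ of disjoint injective paths $L_a:[1,\infty)\to\mathbf C$, its *legs*, with $L_a(s)/s\to e(a)$ as $s\to\infty$ and $L_o(1)=0$. Its *feet* $L_a(1)$ form a point $\pi(L)\in\Omega$. We give spiders the topology of uniform convergence of the functions $L_a(s)/s$.

Suppose $\Psi(y)=\pi(L)$. The critical values of $P_y$ are then feet of $L$. So for each angle $\alpha$ with $d\alpha\in A$ there is a unique path $L'_\alpha$ with
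$$P_y(L'_\alpha(s))=L_{d\alpha}(s^d),\qquad L'_\alpha(s)/s\to e(\alpha).$$
We call it the *lift in direction $\alpha$*. We say that $y$ *fits* $L$ if $L'_\alpha(1)=y_a$ for all $a\in A$ and all $\alpha\in\Theta_a$. In that case $(L'_a)_{a\in A}$ is a spider with feet $y$, called the *pullback* of $L$ by $y$.

**Lemma 5.** *Let $L(t)$, $0\le t\le1$, be a path of spiders, and let $y(t)$ be a lift under $\Psi$ of the path $\pi(L(t))$. If $y(0)$ fits $L(0)$, then $y(t)$ fits $L(t)$ for all $t$, and the pullbacks form a path of spiders.*

**Proof.** The lifts $L'_\alpha(t)$ vary continuously with $t$. For large $s$ this holds uniformly because the branches of $P_{y(t)}^{-1}(w)$ are $w^{1/d}+O(1)$. It follows for all $s>1$ by homotopy lifting, and at $s=1$ by continuity of the roots of a polynomial.

The feet are distinct, so the fibre of $P_{y(t)}$ over the foot with index $da$ consists of $y_a(t)$, with multiplicity $m_a+1$, and $d-m_a-1$ simple points. These points never collide. For $\alpha\in\Theta_a$, the endpoint of $L'_\alpha(t)$ moves continuously in this fibre and starts at $y_a(0)$. So it equals $y_a(t)$ throughout. ∎

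**3.4 A first pullback.** The *straight spider* has legs $s\mapsto se(a)-e(o)$. We find a point that fits it by the classical cut-and-paste construction.

In $\Delta=\{|w|\ge1\}$, identify the points $e(\alpha)$, $\alpha\in\Theta_a$, to a single point $c_a$, for each $a$. By 1.3 and 1.5, each sheet becomes a loop that $w\mapsto w^d$ maps homeomorphically onto the unit circle. Attach a copy of the closed unit disk to each of these $d$ loops by that homeomorphism, and call the result $Z$. Define $Z\to\mathbf C$ to be $w^d$ on $\Delta$ and the identity on each disk.

The two ends of any gap of $\Theta_a$ are approached, from inside that gap, by the same sheet. So around $c_a$, the $m_a+1$ half-disks from $\Delta$ alternate in one cycle with $m_a+1$ half-disks from the attached disks. Thus $Z$ is a connected surface, and $Z\to\mathbf C$ is a branched covering of degree $d$. It has local degree $m_a+1$ at $c_a$ and no other branching.

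Pull back the complex structure and add a point at infinity. The total branching is $2d-2$, so by Riemann–Hurwitz we obtain a sphere. Choose the coordinate $z:Z\to\mathbf C$ with $z/w\to1$ at infinity and $z(c_o)=0$, and put $y_a=z(c_a)$. In this coordinate the covering, translated by $-e(o)$, is the polynomial $P_y$. The lift in a direction $\alpha\in\Theta_a$ is the half-line $\{se(\alpha)\}\subset\Delta$, which ends at $c_a$. So $y$ fits the straight spider.

**3.5 Convergence.** Every spider $L$ is joined to the straight spider by the path of spiders with legs
$$s\mapsto\frac{L_a(\rho s)-L_o(\rho)}{\rho},\qquad 1\le\rho\le\infty.$$
So there is a path $L(t)$, $0\le t\le1$, from the straight spider to its pullback. Repeated use of Lemma 5 extends it to all $t\ge0$, in such a way that $L(t+1)$ is the pullback of $L(t)$ by $x(t+1)$, where $x(t)=\pi(L(t))$.

The path $x|_{[n,n+1]}$ is a lift of $x|_{[0,1]}$ under $\Psi^n$. Replacing $x|_{[0,1]}$ by a smooth path homotopic to it in $\Omega$ does not change the endpoints of its lifts. By Lemma 4, the points $x(n)$ stay in a compact subset of $\Omega$, and $\|x(n+1)-x(n)\|=O(\lambda^n)$. Hence they converge to a point $x\in\Omega$ with $\Psi(x)=x$. Put $P=P_x$. It satisfies the two equations of Theorem B.

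We next move the feet exactly onto $x$. Let $K\subset\Omega$ be a closed ball about $x$ on which $\Psi$ is injective. Let $\chi$ be a Lipschitz function with $\chi(0)=1$, supported in a disk about $0$ whose radius is less than all the distances $|x_a-x_b|$, $a\neq b$. For large $n$, the maps
$$h_u(z)=z+u\sum_a\big(x_a-x_a(n)\big)\,\chi\big(z-x_a(n)\big),\qquad 0\le u\le1,$$
are homeomorphisms, since they differ from the identity by contractions. So $h_u(L(n))$ is a path of spiders, and its feet run along the segment from $x(n)$ to $x$.

Pull this path back $i$ times by Lemma 5, so that the $i$-th pullback starts at $L(n+i)$. Let $S^i$ be the spider at which it ends. By Lemma 4,
$$\|\pi(S^i)-x(n+i)\|\le C\,\|x-x(n)\|,$$
with $C$ independent of $i$ and $n$. For $n$ large, all the points $\pi(S^i)$ therefore lie in $K$. Now $\pi(S^0)=x=\Psi(x)$ and $\Psi(\pi(S^{i+1}))=\pi(S^i)$. Injectivity on $K$ gives $\pi(S^i)=x$ for every $i$.

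*We have found spiders $S^0,S^1,\dots$, all with feet $x$, such that $x$ fits each $S^i$ and the pullback of $S^i$ is $S^{i+1}$.*

**3.6 Landing of rays.** Each $x_a$ is a superattracting fixed point of $P^N$, and all critical values of $P^N$ are among the $x_a$. So Lemma 3 applies to $g=P^N$ and
$$W=\{z:\ |z|<M,\ \ |z-x_a|>\varepsilon\text{ for all }a\},$$
with $M$ large and $\varepsilon$ small. After smoothing the path as in 3.5, we obtain the following.

(∗) *Fix a compact path that avoids the $x_a$. The distance between the two ends of its lifts under $P^n$ tends uniformly to $0$ as $n\to\infty$ through multiples of $N$.*

*Proof of (i).* Let $\alpha\in\Theta_a$, and let $n$ be a positive multiple of $N$. The lift of the leg $S^0_a$ under $P^{n-1}$ in direction $da$ is $S^{n-1}_{da}$. Since $x$ fits $S^{n-1}$, the lift of $S^0_a$ under $P^n$ in direction $\alpha$ ends at $x_a$.

Choose a point $p\neq x_a$ on $S^0_a$ such that the part of the leg between $x_a$ and $p$ lies in $F_a$. Choose a point $q=\Phi(\rho\, e(a+\tau))$ so far out on the leg that, from $q$ on, the leg stays in the basin of infinity with external angle close to $a$. Here $\tau$ is a small real number. Let $p_n,q_n$ be the corresponding points on the lift.

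The point $p_n$ is joined to $x_a$ within the Fatou set, so $p_n\in F_a$. By F1,
$$q_n=\Phi\big(\rho^{1/d^n}e(\alpha+\tau/d^n)\big)\longrightarrow\gamma(\alpha).$$
By (∗), $|p_n-q_n|\to0$. So the Julia point $\gamma(\alpha)$ lies in $\partial F_a$.

*Proof of (ii).* Let $\theta,\theta'\in T$, and let $\theta_i,\theta'_i$ be their preimages in $T$ under $f^i$. Choose $\varepsilon>0$ so small that, with $\varepsilon_i=\varepsilon/d^i$, every set $T-\varepsilon_i$ lies in a single sheet and misses $A$.

The legs of $S^0$, together with $\infty$, form a star, which does not separate the sphere. So there is a curve $\Gamma_0$ that avoids $S^0$, comes from infinity along $R_{\theta-\varepsilon}$, and returns to infinity along $R_{\theta'-\varepsilon}$. Let $\Gamma_i$ be its lift under $P^i$ that comes in along the ray of angle $\theta_i-\varepsilon_i$. We claim that $\Gamma_i$ avoids $S^i$ and returns along the ray of angle $\theta_i'-\varepsilon_i$.

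Assume this for $i-1$. Then $\Gamma_i$ avoids $P^{-1}(S^{i-1})$. This set contains $S^i$. For each $a$, it also contains the lifts in the directions of $\Theta_a$, which are joined at $x_a$. So no $\Theta_a$ separates the angle along which $\Gamma_i$ returns from $\theta_i-\varepsilon_i$, and these two angles lie in the same sheet. The angle $\theta'_i-\varepsilon_i$ also lies in that sheet, and it has the same image under $f$ as the return angle. Since $f$ is injective on the sheet, the claim follows.

Let $n\to\infty$ through common multiples of $N$ and of the periods of $\theta$ and $\theta'$. Apply (∗) to the part of $\Gamma_0$ between $\Phi(\rho\, e(\theta-\varepsilon))$ and $\Phi(\rho\, e(\theta'-\varepsilon))$, for a fixed large $\rho$. Its lift in $\Gamma_n$ has ends
$$\Phi\big(\rho^{1/d^n}e(\theta-\varepsilon_n)\big)\quad\text{and}\quad\Phi\big(\rho^{1/d^n}e(\theta'-\varepsilon_n)\big).$$
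These converge to $\gamma(\theta)$ and $\gamma(\theta')$, and the distance between them tends to $0$. Hence $\gamma(\theta)=\gamma(\theta')$. ∎

## 4. An example.

For comparison we take the portrait used in [P1]. It has $d=5$ and consists of $\{0,\frac34\}$, $\{\frac18,\frac58\}$, $\{\frac14\}$ and $\{\frac12\}$. The basic regions are $[0,\frac34)$ and $[\frac34,1)$. We get $A=\{\frac18,\frac58,\frac34\}$ and
$$\Theta_{1/8}=\{\tfrac18,\tfrac{13}{40},\tfrac{21}{40}\},\qquad \Theta_{5/8}=\{\tfrac1{40},\tfrac58\},\qquad \Theta_{3/4}=\{\tfrac34,\tfrac{19}{20}\}.$$

Take $o=\frac18$, and write $u=x_{5/8}$ and $v=x_{3/4}$. Then $P_x'(z)=5z^2(z-u)(z-v)$, and
$$\Psi(u,v)=\tfrac1{12}\Big(u^4(3u-5v),\ \ (u-v)^3(3u^2+4uv+3v^2)\Big).$$
The difference of the two coordinates is $\frac1{12}v^4(3v-5u)$. The factors $u^4$, $(u-v)^3$ and $v^4$ show the mechanism behind (4): $\Psi$ brings nearby points much closer together, so its inverse branches push them apart.

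With $v=tu$, the fixed points of $\Psi$ in $\Omega$ are given by
$$3t^5-5t^4-5t^2+8t-3=0,\qquad u^4=\frac{12}{3-5t}.$$
Numerically, the solution $t\approx1.819$, $u\approx1.185\,e(7/8)$ agrees, after centering, with the polynomial displayed in [P1].
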